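\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad}
\newcommand{\Remark}{\noindent{\bf Remark.}\quad}
\newcommand{\Ee}{{\mathbb E}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The quantum chromatic numbers of Hamming graphs and Johnson graphs beyond the average distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the distance-$j$ Hamming graph $H(n,q,j)$ has quantum chromatic
number $(1+o(1))(q-1)n$ when $(1-\frac1q)n \le j \le (1-\varepsilon)n$,
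with $j$ even if $q=2$. For fixed $j/n > 1-\frac1q$ the known lower bound
was a constant. We prove the analogous result for Johnson graphs, and obtain
the same asymptotics for the orthogonal rank and the projective rank.
\end{abstract}

\section{Introduction}

We determine the asymptotic behaviour of the quantum chromatic number for the
relations of the Hamming and Johnson schemes in which adjacent vertices are
at least as far apart as two random vertices.

A {\em quantum $c$-colouring} of a graph $\Gamma$ consists of a nonzero
finite-dimensional complex Hilbert space $V$ and, for each vertex $x$,
an orthogonal decomposition $V = V_{x,1} \oplus \cdots \oplus V_{x,c}$,
such that $V_{x,a} \perp V_{y,a}$ whenever $x \sim y$.
The least possible $c$ is the {\em quantum chromatic number} $\chi_Q(\Gamma)$.
It is the number of colours that two entangled players need in order to win
the colouring game on $\Gamma$ with certainty \cite{CMNSW}.

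The {\em projective rank} $\xi_f(\Gamma)$ is the infimum of $N/r$ over all
assignments of $r$-dimensional subspaces of $\Cc^N$ to the vertices in which
adjacent vertices get orthogonal subspaces \cite{MR}. Requiring $r=1$ gives
the {\em orthogonal rank} $\xi(\Gamma)$. One has $\xi_f \le \xi$. Also
$\xi_f \le \chi_Q$, as the subspaces
$V_{x,1} \times \cdots \times V_{x,c}$ of $V^c$ show.

The usual lower bounds for $\chi_Q(\Gamma)$ are the Lov\'asz number
$\vartheta(\overline\Gamma)$ and the Hoffman bound
$1-\theta_{\max}/\theta_{\min}$, see \cite{MR,EW}. For our graphs the two
coincide, and it turns out that they are usually far from the truth.

\subsection{Hamming graphs}

The graph $H(n,q,j)$ has as vertices the words of length $n$ over
$\{0,\ldots,q-1\}$, with $x \sim y$ when the Hamming distance
$\partial(x,y)$ equals $j$. If $q=2$ and $j$ is odd, it is bipartite.

The first case to be solved was that of the Hadamard graphs. If $4 \mid n$,
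then $\chi_Q(H(n,2,n/2)) = n$, by Avis et al.~\cite{AHKS} and
Man\v{c}inska \& Roberson \cite{MR}. For $j \ge n-\frac{n-1}{q}$
(and $j$ even if $q=2$) it is known that
\begin{equation}\label{old}
\frac{qj}{qj-(q-1)n} \le \chi_Q(H(n,q,j)) \le qj .
\end{equation}
This is due to Cao, Feng \& Tan \cite{CFT} for $q=2$, and to Cao, Feng, Huang,
Yang \& Zhang \cite{CFHYZ} in general. The left-hand side is the Hoffman bound,
with the smallest eigenvalue taken from Brouwer, Cioab\u{a}, Ihringer \&
McGinnis \cite{BCIM}. Ning, Koolen \& Zhang \cite{NKZ} give a recent account
and further bounds for smaller $j$.

The two sides of (\ref{old}) agree when $qj = (q-1)n+1$. But for fixed
$j/n > 1-\frac1q$ one side is constant and the other is linear in $n$.
These papers thus leave the following open.

\begin{Problem}\label{problem}
How does $\chi_Q(H(n,q,j))$ grow when $j/n$ is fixed and
$1-\frac1q < j/n < 1$? In particular, is it bounded?
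\end{Problem}

We solve this problem, including the leading constant.

\begin{Theorem}\label{hamming}
Fix $q \ge 2$ and $\varepsilon > 0$. Let $\Gamma = H(n,q,j)$, where
$(1-\frac1q)n \le j \le (1-\varepsilon)n$, and $j$ is even if $q=2$.
Then each of $\chi_Q(\Gamma)$, $\xi(\Gamma)$ and $\xi_f(\Gamma)$ is
$(1+o(1))(q-1)n$ as $n \to \infty$, uniformly in $j$.
\end{Theorem}

Here are some examples, for admissible $n$.

\medskip
\begin{tabular}{l|ccc}
graph & lower bound in (\ref{old}) & upper bound in (\ref{old}) & $\chi_Q$ \\
\hline
$H(n,2,n/2+1)$ & $n/2+1$ & $n+2$ & $\sim n$ \\
$H(n,2,3n/4)$ & $3$ & $3n/2$ & $\sim n$ \\
$H(n,3,5n/6)$ & $5$ & $5n/2$ & $\sim 2n$
\end{tabular}

\begin{Corollary}\label{theta}
For each $c>2$ there are graphs $\Gamma$ on $2^n$ vertices with
$\vartheta(\overline\Gamma) \le c$ and $\chi_Q(\Gamma) = (1+o(1))n$.
\end{Corollary}

Some restriction on $j$ is needed at both ends. Colouring a word by its first
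$n-j+1$ symbols shows that $\chi_Q \le q^{n-j+1}$. And for $q=2$, $j$ even and
fixed $j/n<\frac12$ the Lov\'asz bound is already exponential in $n$
(Bri\"et \& Zuiddam \cite{BZ}).

\subsection{Johnson graphs}

Let $n \ge 2d$. The graph $J(n,d,j)$ has as vertices the binary words of
length $n$ and weight $d$, with $x \sim y$ when $\partial(x,y) = 2j$.
For $j(n-1) \ge d(n-d)$ its Hoffman bound is $jn/(jn-d(n-d))$, by
\cite[Theorem 3.10]{BCIM}. This is again constant when $d/n$ and $j/n$ are fixed.
Luo, Cao, Li \& Li \cite{LCLL} use smallest eigenvalues to study $\chi_Q$ for
several families of these graphs.

\begin{Theorem}\label{johnson}
Fix $\varepsilon>0$. Let $\Gamma = J(n,d,j)$, where $n \ge 2d$ and
$d(n-d)/n \le j \le d-\varepsilon n$. Then each of $\chi_Q(\Gamma)$,
$\xi(\Gamma)$ and $\xi_f(\Gamma)$ is $(1+o(1))n$ as $n \to \infty$,
uniformly in $d$ and $j$.
\end{Theorem}

\subsection{The method}

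The upper bounds follow quickly from a theorem of Lalonde \cite{Lalonde}.
The lower bounds are the new part.

Our starting point is the way in which \cite[Lemma 3.7]{BCIM} handles a relation
close to the average distance. The first two nontrivial eigenvalues are computed
directly. All others are small, because their multiplicities are large while
the sum of the squares of the eigenvalues is controlled by a concentration
estimate. (The same idea is used in \cite{CFHYZ,LCLL}.) Such a relation has
normalized eigenvalues of order $1/n$, and this is the order that we need.

We therefore replace the uniform distribution on the vertices by two different
distributions, one for each end of an edge, chosen so that $j$ becomes the
average distance. Section \ref{families} defines a quantity $\Pi$ that is
bounded below in terms of $\xi_f$ and bounded above by singular values.
Section \ref{average} constructs the distributions and applies the trace
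argument to them. Section \ref{blocks} shows that they can be reached with
almost no loss in $\Pi$. That step is a density increment argument in the
spirit of Frankl \& R\"odl \cite{FR}, with subspaces in place of sets.

\section{Families of subspaces}\label{families}

In this section $\Gamma$ is any finite graph, and $\mu,\nu$ are probability
distributions on its vertex set. By $V$ we denote a nonzero finite-dimensional
complex Hilbert space, and by $P_U$ the orthogonal projection onto a
subspace $U$.

\subsection{Dense families}

A {\em family} $E$ in $V$ assigns a subspace $E_x \subseteq V$ to each vertex $x$.
For $\sigma \ge 0$ we call $E$ {\em $\sigma$-dense} for $\mu$ if
$$
\sum_x \mu(x) \dim \bigl((E_x+W)/W\bigr) \ge \sigma \dim (V/W)
\quad\mbox{for all subspaces $W \subseteq V$.}
$$
Put $\wt(U) = \wt_{E,\mu}(U) = \sum_x \mu(x) \dim(E_x \cap U)$.
Taking $W=0$ one sees that a $\sigma$-dense family has
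$\wt(V) \ge \sigma \dim V$, so that $\sigma \le 1$.

For $\lambda \ge 0$, a {\em $\lambda$-core} of $E$ is a subspace $U$ that
maximizes $\wt(U)-\lambda\dim U$. Cores exist, since this expression takes
only finitely many values. They play the role of the terms of a
Harder--Narasimhan filtration \cite{HN}.
We write $E \cap U$ for the family $(E_x \cap U)$ in $U$.

\begin{Lemma}\label{core}\quad

(i) The image of a $\sigma$-dense family under a linear map onto a nonzero
space is $\sigma$-dense.

(ii) If $U$ is a nonzero $\lambda$-core, then $E \cap U$ is $\lambda$-dense.

(iii) If $\wt(V) \ge \lambda \dim V$, then there is a nonzero $\lambda$-core.
\end{Lemma}
\Proof
(i) Each quotient of the image space is a quotient of $V$.

(ii) For $W \subseteq U$ the sum to be estimated is $\wt(U)-\wt(W)$.
By maximality it is at least $\lambda(\dim U-\dim W)$.

(iii) If $0$ is a core, then the maximum is $0$, and $V$ is a core as well.
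\qed

\medskip
Two families $E,F$ in $V$ form an {\em orthogonal pair} if $E_x \perp F_y$
whenever $x \sim y$. Let $\Pi(\mu,\nu)$ be the supremum of $\sigma\tau$ over
all $V$ and all orthogonal pairs in $V$ such that $E$ is $\sigma$-dense for
$\mu$ and $F$ is $\tau$-dense for $\nu$. Then $\Pi$ is symmetric and
$0 \le \Pi \le 1$.

\begin{Lemma}\label{glue}
Let $E,F$ be an orthogonal pair, and let $U,U'$ be subspaces that are not
orthogonal to each other. If $E \cap U$ is $\sigma$-dense for $\mu$ and
$F \cap U'$ is $\tau$-dense for $\nu$, then $\Pi(\mu,\nu) \ge \sigma\tau$.
\end{Lemma}
\Proof
The subspace $W = P_U U'$ of $U$ is nonzero, and the maps $P_W : U \to W$ and
$P_U : U' \to W$ are onto. By Lemma \ref{core} (i), the families
$P_W(E_x \cap U)$ and $P_U(F_y \cap U')$ in $W$ are $\sigma$-dense and
$\tau$-dense, respectively. They form an orthogonal pair, since
$\langle P_W u, P_U u' \rangle = \langle u, P_U u' \rangle = \langle u,u' \rangle$
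for $u \in U$ and $u' \in U'$.
\qed

\begin{Proposition}\label{start}
$\Pi(\mu,\mu) \ge \xi_f(\Gamma)^{-2}$.
\end{Proposition}
\Proof
Let $E$ be a family of $r$-dimensional subspaces of $\Cc^N$ with
$E_x \perp E_y$ for $x \sim y$. It has a nonzero $(r/N)$-core $U$.
Apply Lemma \ref{glue} with $F=E$ and $U'=U$.
\qed

\subsection{Changing the distributions}

One distribution can be refined at no cost. If both are refined together,
then either the loss is of second order, or there is a gain of first order.

\begin{Proposition}\label{step}
Let $\mu = \sum_a p_a \mu_a$ and $\nu = \sum_a p_a \nu_a$ be finite convex
combinations of distributions, and let $0<\eta<1$.

(i) For some $a$ one has $\Pi(\mu_a,\nu) \ge \Pi(\mu,\nu)$.

(ii) For some $a$ one has $\Pi(\mu_a,\nu_a) \ge (1-\eta^2)\,\Pi(\mu,\nu)$ or
$$\max\bigl(\Pi(\mu_a,\nu),\,\Pi(\mu,\nu_a)\bigr) \ge (1+\eta)\,\Pi(\mu,\nu).$$
\end{Proposition}
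\Proof
We may assume $\Pi(\mu,\nu)>0$. As there are only finitely many $a$, it is
enough to prove both parts with $\Pi(\mu,\nu)$ replaced by an arbitrary $\rho$
with $0<\rho<\Pi(\mu,\nu)$. Take an orthogonal pair $E,F$, in a space $V$ of
dimension $N$, whose densities have product larger than $\rho$. Decrease both
densities to numbers $\sigma,\tau$ with $\sigma\tau=\rho$. Then
$\wt_{E,\mu}(V) > \sigma N$ and $\wt_{F,\nu}(V) > \tau N$.

(i) For some $a$ we have $\wt_{E,\mu_a}(V) > \sigma N$, so that $E$ has a nonzero
$\sigma$-core $U$ for $\mu_a$. Apply Lemma \ref{glue} with $U'=V$.

(ii) By averaging there is an $a$ with
\begin{equation}\label{twoN}
\wt_{E,\mu_a}(V)/\sigma + \wt_{F,\nu_a}(V)/\tau > 2N .
\end{equation}
For $0 \le s \le 2$ choose an $s\sigma$-core $U_s$ of $E$ for $\mu_a$ and an
$s\tau$-core $U'_s$ of $F$ for $\nu_a$. If $U_s \ne 0$, then
$\Pi(\mu_a,\nu) \ge s\rho$, by Lemma \ref{glue} with $U'=V$. Similarly
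$U'_s \ne 0$ gives $\Pi(\mu,\nu_a) \ge s\rho$. So we may assume that
$U_s = U'_s = 0$ for all $s \ge 1+\eta$.

The function $f(s) = \max_U (\wt_{E,\mu_a}(U)/\sigma - s\dim U)$ is the maximum
of finitely many affine functions, and $f'(s) = -\dim U_s$ with finitely many
exceptions. Moreover $f(0) = \wt_{E,\mu_a}(V)/\sigma$ and $f(2)=0$. The same
applies to $F$, and (\ref{twoN}) becomes
$$
\int_0^2 \bigl(\dim U_s + \dim U'_{2-s}\bigr)\,ds > 2N .
$$
Hence $\dim U_s + \dim U'_{2-s} > N$ for some $s$. These two subspaces are not
orthogonal. In particular both are nonzero, so that $|s-1|<\eta$.
Now Lemma \ref{glue} gives $\Pi(\mu_a,\nu_a) \ge s(2-s)\rho \ge (1-\eta^2)\rho$.
\qed

\subsection{A singular value bound}

The next lemma is a variant of the scaling theorems of Barthe \cite{Barthe}
and Forster \cite{Forster}. We write $A \preceq B$ when $B-A$ is positive
semidefinite.

\begin{Lemma}\label{scale}
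Let $E$ be $\sigma$-dense for $\mu$, and let $0<s<\sigma$. Then there are
positive semidefinite operators $G_x$ with range in $E_x$ such that
$G = \sum_x \mu(x) G_x$ is invertible and $sG_x \preceq G$ for all $x$.
\end{Lemma}
\Proof
Let $P_x = P_{E_x}$ and $N = \dim V$. For positive definite $T$ put
$$
\Phi(T) = \sum_x \mu(x) \log\det(I+P_xTP_x) - s \log\det T .
$$
We first show that $\Phi$ has a minimum. Let $T$ have eigenvalues
$t_1 \ge \cdots \ge t_N$ with orthonormal eigenvectors $w_1,\ldots,w_N$.
Expanding in principal minors gives
$$
\det(I+P_xTP_x) = \det(I+TP_x)
= \sum_{S \subseteq \{1,\ldots,N\}} D_{x,S} \prod_{i \in S} t_i ,
$$
where $D_{x,S} \ge 0$ is the Gram determinant of the vectors $P_xw_i$, $i \in S$.

Fix an ordered orthonormal basis $(w_i)$. Let $S_x$ be the set of those $i$ for
which $P_xw_i$ is not in the span of $P_xw_1,\ldots,P_xw_{i-1}$.
Then $|S_x \cap \{1,\ldots,i\}| = \dim((E_x+W)/W)$ for
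$W = \langle w_{i+1},\ldots,w_N \rangle$, and hence
\begin{equation}\label{partial}
\sum_x \mu(x)\,|S_x \cap \{1,\ldots,i\}| \ge \sigma i \qquad (1 \le i \le N).
\end{equation}
There is a $c>0$ such that $D_{x,S} \ge c$ for all $x$ and all $S \subseteq S_x$,
throughout a neighbourhood of this basis (the sets $S_x$ being kept fixed).
If the eigenbasis of $T$ lies in this neighbourhood, then
$\det(I+P_xTP_x) \ge c \prod_{i \in S_x} \max(1,t_i)$.
The numbers $\log\max(1,t_i)$ are nonnegative and nonincreasing, so that
(\ref{partial}) and summation by parts give
\begin{align*}
\Phi(T) &\ge \log c + \sum_i \bigl(\sigma\log\max(1,t_i) - s\log t_i\bigr) \\
&\ge \log c + \min(s,\sigma-s) \sum_i |\log t_i| .
\end{align*}
The set of orthonormal bases is compact, so this last bound holds for all $T$
with a single $c$. It follows that the minimum is attained.

At the minimum the gradient vanishes. This says that
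$\sum_x \mu(x) G_x = sT^{-1}$, where $G_x = P_x(I+P_xTP_x)^{-1}P_x$.
With $B = T^{1/2}P_x$ we have
$T^{1/2}G_xT^{1/2} = B(I+B^*B)^{-1}B^* \preceq I$, that is, $G_x \preceq T^{-1}$.
\qed

\medskip
Let $K$ be a real function on the product of the supports of $\mu$ and $\nu$.
We view it as the operator $L^2(\nu) \to L^2(\mu)$ given by
$(Kf)(x) = \sum_y \nu(y)K(x,y)f(y)$, and write $\|K\|$ for its largest singular
value. Expectations are taken over independent $x$ and $y$ with distributions
$\mu$ and $\nu$. The squares of the singular values of $K$ sum to $\Ee K^2$.
The symbol $1$ denotes the constant function. As in Schrijver's bound
\cite{Schrijver}, negative weights on nonedges are allowed.

\begin{Proposition}\label{mixing}
If $K(x,y) \le 0$ whenever $x \not\sim y$, then $\Pi(\mu,\nu) \le \|K-1\|^2$.
\end{Proposition}
\Proof
Let $E,F$ be an orthogonal pair with densities $\sigma,\tau>0$, and let
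$0<s<\sigma$ and $0<s'<\tau$. Lemma \ref{scale} gives operators $G_x$ for $E$
and $H_y$ for $F$, with means $G$ and $H$, such that $sG_x \preceq G$ and
$s'H_y \preceq H$. The number $\tr(G_xH_y)$ is nonnegative, and it is zero
when $x \sim y$. Thus $\Ee\,K(x,y)\tr(G_xH_y) \le 0$.

Put $\Lambda = (G^{1/2}HG^{1/2})^{1/2}$ and $M = \Lambda^{1/2}G^{-1/2}$.
Replace $G_x$ by $MG_xM^*$ and $H_y$ by $(M^*)^{-1}H_yM^{-1}$. This preserves
the traces $\tr(G_xH_y)$ and the operator inequalities, and turns both means
into $\Lambda$. Now $\Ee\tr G_x^2 \le \Ee\tr(G_x\Lambda)/s = \tr\Lambda^2/s$,
and likewise $\Ee\tr H_y^2 \le \tr\Lambda^2/s'$. Applying the definition of
the norm to each matrix entry, and then Cauchy--Schwarz, we get
\begin{align*}
\tr\Lambda^2 = \Ee\tr(G_xH_y) &\le \Ee\,(1-K(x,y))\tr(G_xH_y) \\
&\le \|K-1\|\,(\Ee\tr G_x^2)^{1/2}(\Ee\tr H_y^2)^{1/2}
\le \frac{\|K-1\|}{\sqrt{ss'}}\,\tr\Lambda^2 .
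\end{align*}
So $ss' \le \|K-1\|^2$. Let $s \to \sigma$ and $s' \to \tau$.
\qed

\section{Relations near the average distance}\label{average}

Fix $q \ge 2$ and $k,\ell \ge 5$, with $\ell$ a multiple of $2q$. Implied
constants may depend on these numbers. Put
$$
R = k^2(\ell-1)(q-1), \qquad
\kappa = \begin{cases} 2 & \mbox{if $q=2$,} \\ 1 & \mbox{if $q \ge 3$.} \end{cases}
$$

\subsection{Grids}

A {\em grid} is a set of $k^2\ell$ coordinates, arranged in a $k \times k$ array
of {\em cells} of size $\ell$. A word on a cell is {\em balanced} if it contains
each symbol $\ell/q$ times.

An element of $X$ is a choice of one row of the array together with a balanced
word on each cell of that row. Define $Y$ in the same way, using columns. Both
sets carry the uniform distribution. For $x \in X$ or $x \in Y$ and a symbol
$a$, let $x^a$ be the word on the grid obtained by putting $a$ in all remaining
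coordinates.

The row of $x \in X$ and the column of $y \in Y$ have one cell in common.
Define $\zeta(x,y)$ by writing the distance of $x$ and $y$ on this cell as
$(1-\frac1q)\ell + \kappa\,\zeta(x,y)$. A balanced word has distance
$(1-\frac1q)\ell$ to every constant word, and therefore
\begin{equation}\label{dist}
\partial(x^a,y^{a'}) = (2k-1)(1-\tfrac1q)\ell + (k-1)^2\ell\,\partial(a,a')
+ \kappa\,\zeta(x,y).
\end{equation}
So the symbols $a,a'$ control the average distance, while the fluctuation
$\zeta$ does not depend on them.

\begin{Lemma}\label{grid}\quad

(i) $\zeta$ is integer-valued, has mean $0$, and takes two consecutive values.

(ii) $\Ee\zeta^2 = R\,\|\zeta\|^2$.

(iii) $\zeta$ is invariant under a perfect group $A$ that is transitive on $X$
and on $Y$.
\end{Lemma}
\Proof
(i) Two independent random balanced words have expected distance
$(1-\frac1q)\ell$. For $q=2$ this number and all distances between balanced
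words are even, and the distances $0$ and $2$ occur. For $q \ge 3$ the distances
$2$ and $3$ occur.

(ii) Let $L = \one^\perp \otimes \one^\perp \subset \Rr^\ell \otimes \Rr^q$.
Represent a balanced word $w$ by $\sum_i e_i \otimes (e_{w_i}-\frac1q\one) \in L$.
Represent $x \in X$ by the vector $\bar x \in L^{k \times k}$ that has these
components in the chosen row and is zero elsewhere, and do the same for $Y$.
Then $\kappa\,\zeta(x,y) = -\langle \bar x,\bar y \rangle$.

Given the row, the components of $\bar x$ are independent with mean zero. So
the matrix $\Ee\,\bar x\bar x^\top$ is block diagonal, with equal blocks. Each
block commutes with ${\rm Sym}(\ell) \times {\rm Sym}(q)$, which is absolutely
irreducible on $L$. Hence this matrix is scalar, and the map
$u \mapsto \langle \bar x,u \rangle$ from $L^{k \times k}$ to $L^2(X)$ is a nonzero
multiple of an isometry. The same holds for $Y$. It follows that $\zeta$ has
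$\dim L^{k \times k} = R$ nonzero singular values, all equal.

(iii) Let $A$ be generated by the even permutations of the rows, of the columns,
and of the coordinates within a single cell. It is generated by perfect groups,
so it is perfect. Transitivity follows since a balanced word has a repeated
symbol, so that ${\rm Alt}(\ell)$ is transitive on the balanced words.
\qed

\subsection{A local estimate}

On $X^t \times Y^t$ put $\zeta_i = \zeta(x_i,y_i)$ and
$Z = \zeta_1+\cdots+\zeta_t$. The $\zeta_i$ are independent. Let
$p_t(u) = \Pr(Z=u)$, and let $v = \Ee\zeta^2$ and $\gamma = \Ee\zeta^3/v$.

\begin{Lemma}\label{local}
Let $t \to \infty$, and let $u = o(\sqrt t)$ be an integer.

(i) $p_t(u) = (1+o(1))(2\pi tv)^{-1/2}$.

(ii) For fixed integers $r \ge 0$ and $w$ one has
$$
\frac{p_{t-r}(u-w)}{p_t(u)} = c + \frac{(2u+\gamma)w-w^2}{2tv} + o(1/t),
$$
where $c = 1+O(1/t)$ does not depend on $w$.
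\end{Lemma}
\Proof
The variable $\zeta$ is bounded and integer-valued, with mean $0$ and maximal
span $1$. For sums of such variables the local Edgeworth expansion
\cite[Ch.~VII, Theorem 13]{Petrov} states that, uniformly in $u$,
$$
\sqrt{2\pi tv}\;p_t(u) = e^{-z^2/2}
\Bigl(1+\frac{\gamma(z^3-3z)}{6\sqrt{tv}}+\frac{h(z)}{t}\Bigr) + o(1/t),
$$
where $z = u/\sqrt{tv}$ and $h$ is a fixed polynomial. In our case $z \to 0$,
and (i) follows. Taking logarithms we also find
$$
\log p_t(u-w) - \log p_t(u) = \frac{2uw-w^2}{2tv} + \frac{\gamma w}{2tv} + o(1/t).
$$
The right-hand side is $o(t^{-1/2})$, so exponentiating gives (ii) for $r=0$,
with $c=1$.

Since $\Ee\zeta=0$, the case $r=0$ shows that
$p_t(u) = \Ee\,p_{t-1}(u-\zeta) = (1+O(1/t))\,p_{t-1}(u)$. For general $r$,
apply the case $r=0$ with $t-r$ in place of $t$, and multiply by
$c = p_{t-r}(u)/p_t(u) = 1+O(1/t)$. The additional error is
$O((|u|+1)/t^2) = o(1/t)$.
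\qed

\subsection{The singular values}

\begin{Proposition}\label{kernel}
Let $t \to \infty$, and let $e = o(\sqrt t)$ be an integer. Then there is a real
function $K$ on $X^t \times Y^t$ such that $K \le 0$ wherever $Z \ne e$, and
$$\|K-1\| = \frac{1+o(1)}{tR}.$$
\end{Proposition}
\Proof
Let $I_u$ be the indicator function of the event $Z=u$, divided by $p_t(u)$.
Put $\psi_i = \zeta_i^2-\gamma\zeta_i-v$, so that
$\Ee\psi_i = \Ee\psi_i\zeta_i = 0$. Define
$$
K_0 = 2I_e - I_{2e} + \frac{I_e}{2tv}\sum_{i=1}^t \psi_i .
$$
Then $K_0 \le 0$ where $Z \ne e$. We shall see that $\Ee K_0 = 1+o(1)$, and take
$K = K_0/\Ee K_0$.

(1) We show that
\begin{equation}\label{cond}
\Ee(K_0 \mid \zeta_1,\zeta_2) = c' - \frac{\zeta_1\zeta_2}{tv} + o(1/t),
\end{equation}
where $c' = 1+O(1/t)$ does not depend on $\zeta_1,\zeta_2$.
Put $w = \zeta_1+\zeta_2$. We have
$\Ee(I_u \mid \zeta_1,\zeta_2) = p_{t-2}(u-w)/p_t(u)$. By Lemma \ref{local},
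the contribution of $2I_e-I_{2e}$ is a constant $1+O(1/t)$ plus
$$
\frac{\gamma w-w^2}{2tv} + o(1/t)
= -\frac{\psi_1+\psi_2+2\zeta_1\zeta_2+2v}{2tv} + o(1/t).
$$
The terms with $i=1,2$ in the sum contribute $(\psi_1+\psi_2)/(2tv) + o(1/t)$.
For $i \ge 3$ we use the lemma with $r=3$. Averaging over $\zeta_3$, and using
$\Ee\psi_3 = \Ee\psi_3\zeta_3 = 0$, we get
$$
\Ee(I_e\psi_i \mid \zeta_1,\zeta_2)
= \Ee_{\zeta_3}\,\psi_3\,\frac{p_{t-3}(e-w-\zeta_3)}{p_t(e)}
= -\frac{\Ee\psi_3\zeta_3^2}{2tv} + o(1/t).
$$
So the terms with $i \ge 3$ together contribute a constant $O(1/t)$ plus
$o(1/t)$. Adding up gives (\ref{cond}).

(2) We decompose $K_0$. For $S \subseteq \{1,\ldots,t\}$ let
$W_S \subseteq L^2(X^t)$ be the tensor product whose $i$-th factor is the space
of functions with mean zero if $i \in S$, and the space of constants otherwise.
Define $W'_S \subseteq L^2(Y^t)$ similarly. These spaces give orthogonal
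decompositions of $L^2(X^t)$ and $L^2(Y^t)$.

By Lemma \ref{grid} (iii), every function of $\zeta$ has constant row sums and
constant column sums. Since $K_0$ is a linear combination of tensor products of
such functions, it maps $W'_S$ into $W_S$. By symmetry the norm of this
restriction depends only on $r=|S|$. Call it $\lambda_r$. Then
$\|K-1\| = \max_{r \ge 1} \lambda_r/\Ee K_0$.

(3) We find $\lambda_1$ and $\lambda_2$. For $S \subseteq \{1,2\}$ the functions
in $W_S$ and $W'_S$ depend only on the first two factors, so we may replace
$K_0$ by (\ref{cond}). The operator $\zeta$ annihilates the constants. Hence
$\lambda_1 = o(1/t)$, and by Lemma \ref{grid} (ii),
$$
\lambda_2 = \frac{\|\zeta\|^2}{tv} + o(1/t) = \frac{1+o(1)}{tR}.
$$

(4) For $r \ge 3$ we use the trace. The group $A$ is perfect and transitive
on $Y$, so that each irreducible constituent of the space of functions on $Y$
with mean zero has dimension at least $2$. Therefore each irreducible
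constituent of $W'_S$ under $A^t$ has dimension at least $2^r$. As $K_0$ is
$A^t$-invariant, the singular value $\lambda_r$ has multiplicity at least
$2^r\binom tr$. For large $t$ this is at least $\binom t3$, for all $r$ with
$3 \le r \le t$.

On the other hand, $\frac1t\sum\psi_i$ is bounded and $\Ee I_u^2 = 1/p_t(u)$,
so $\Ee K_0^2 = O(\sqrt t)$ by Lemma \ref{local} (i). Thus
$\binom t3\lambda_r^2 = O(\sqrt t)$, and $\lambda_r = O(t^{-5/4})$ uniformly
in $r \ge 3$.
\qed

\section{Products of blocks}\label{blocks}

Keep the notation of Section \ref{average}. Fix a word $z$ of length $g$, and a
rearrangement $z'$ of $z$. A {\em block} consists of $g$ grids, and has
$b = gk^2\ell$ coordinates. For $w \in \{z,z'\}$ let $X(w)$ be the set of words
$(x_1^{w_1},\ldots,x_g^{w_g})$ with all $x_i \in X$, and define $Y(w)$ similarly.
All these words are rearrangements of one another. Let $\Omega$ be their orbit
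under ${\rm Sym}(b)$. Distances in $\Omega$ are multiples of $\kappa$.

By (\ref{dist}), the distance between a word in $X(z)$ and a word in $Y(w)$ is
$D(w) + \kappa\sum_{i=1}^g \zeta(x_i,y_i)$, where
$$
D(w) = g(2k-1)(1-\tfrac1q)\ell + (k-1)^2\ell\,\partial(z,w).
$$
In particular $\kappa \mid D(w)$, and $|D(w)/b-\partial(z,w)/g| \le 2/k$.

\begin{Proposition}\label{main}
Let $\Gamma$ be the graph on $\Omega^m$ in which words at Hamming distance $j$
are adjacent. Suppose that $\kappa \mid j$ and
$$
\frac3k \le \frac{j}{mb} \le \frac{\partial(z,z')}{g} - \frac3k .
$$
Then $\xi_f(\Gamma) \ge (1-o(1))(1-\frac1\ell)(q-1)mb$ as $m \to \infty$,
uniformly in $j$.
\end{Proposition}
\Proof
The claim is that $\xi_f(\Gamma) \ge (1-o(1))mgR$, so we may assume
$\xi_f(\Gamma) \le mgR$. Since $b \ge k$, the hypothesis gives
\begin{equation}\label{room}
D(z)+1 \le j/m \le D(z')-1 .
\end{equation}

(1) We construct two distributions $\mu,\nu$ on $\Omega^m$, each a product over
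the $m$ blocks. Initially both are uniform, and $\Delta_m = 0$. For
$i = m,m-1,\ldots,1$ we change the $i$-th factors as follows.

Put $w=z$ if $\Delta_i \ge 0$, and $w=z'$ otherwise. For
$\pi \in {\rm Sym}(b)$, let $\mu_\pi$ and $\nu_\pi$ arise from the current
$\mu$ and $\nu$ by making the $i$-th factors uniform on $\pi X(z)$ and on
$\pi Y(w)$, respectively. Their averages over $\pi$ are $\mu$ and $\nu$. Apply
Proposition \ref{step} (ii) with $\eta = \eta_i = (i+\sqrt m)^{-2/3}$.

If the first alternative holds for some $\pi$, then pass to $(\mu_\pi,\nu_\pi)$,
put $c_i = D(w)$, and call step $i$ {\em good}. The value of $\Pi$ is multiplied
by at least $1-\eta_i^2$.

Otherwise call step $i$ {\em bad}. Start from the pair given by the second
alternative. By Proposition \ref{step} (i), used once on each side, we can
replace both $i$-th factors by point masses without decreasing $\Pi$. Let $c_i$
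be the distance between these two points of $\Omega$. In a bad step the value
of $\Pi$ is multiplied by at least $1+\eta_i$.

In both cases put $\Delta_{i-1} = \Delta_i + c_i - j/m$.

(2) We show that there are few bad steps. One has $\sum_i \eta_i^2 = o(1)$.
So, by Proposition \ref{start}, the final distributions satisfy
\begin{equation}\label{final}
1 \ge \Pi(\mu,\nu) \ge (1-o(1))\,\xi_f(\Gamma)^{-2} \prod_{i\ {\rm bad}} (1+\eta_i).
\end{equation}
It follows that $\sum_{i\ {\rm bad}} \eta_i = O(\log m)$. Hence the number $B_h$
of bad steps $i \le h$ is $O((h+\sqrt m)^{2/3}\log m)$, uniformly in $h$.
In particular $B_m = o(m)$.

(3) We show that $\Delta_0 = o(\sqrt m)$. Every step changes $\Delta$ by at
most $b$. Let $h$ be maximal such that $\Delta_h,\ldots,\Delta_0$ are all
nonnegative or all negative. Then $|\Delta_h| \le b$. By (\ref{room}), each good
step $i \le h$ decreases $|\Delta|$ by at least $1$. Therefore
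$$
0 \le |\Delta_0| \le b + (b+1)B_h - h .
$$
For large $m$ and $h \ge \sqrt m$ the right-hand side is negative. So
$h<\sqrt m$, and $|\Delta_0| = O(m^{1/3}\log m)$.

(4) The good blocks contain $t = g(m-B_m) = (1-o(1))mg$ grids. After undoing the
permutations $\pi$, the final $\mu$ and $\nu$ are identified with the uniform
distributions on $X^t$ and $Y^t$. On their supports we have
$$
\partial(x,y) = \sum_i c_i + \kappa Z = j + \Delta_0 + \kappa Z .
$$
Thus $x \sim y$ precisely when $Z=e$, where $e = -\Delta_0/\kappa$. This is an
integer, since $\kappa$ divides $j$ and all $c_i$, and it is $o(\sqrt t)$.
Propositions \ref{mixing} and \ref{kernel} give
$\Pi(\mu,\nu) \le (1+o(1))(tR)^{-2}$. Comparing with (\ref{final}) we find
$\xi_f(\Gamma) \ge (1-o(1))tR$.
\qed

\section{Real orthogonal representations}

An {\em orthogonal representation} in $\Rr^N$ assigns a nonzero vector $v_x$ to
each vertex $x$, with $v_x \perp v_y$ when $x \sim y$. For the convenience of
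the reader we include a proof of the following result.

\begin{Proposition}\label{lalonde} {\rm (Lalonde \cite[Theorem 1.7]{Lalonde})}
If $\Gamma$ has an orthogonal representation in $\Rr^N$, and there is a
Hadamard matrix of order $N$, then $\chi_Q(\Gamma) \le N$.
\end{Proposition}
\Proof
Let $(h_{ai})$ be the Hadamard matrix, and let $C_1,\ldots,C_N$ be pairwise
anticommuting Hermitian involutions on some $\Cc^r$. Let $P_a$ be the operator
on $\Cc^N \otimes \Cc^r$ whose $(i,i')$ block is $h_{ai}h_{ai'}C_iC_{i'}/N$.
The $P_a$ are mutually orthogonal projections with sum $I$. So
$U = \sum_a \omega^aP_a$ is unitary, where $\omega$ is a primitive $N$-th root
of unity.

If $N \nmid s$, then the diagonal blocks of $U^s$ vanish, and its $(i,i')$ and
$(i',i)$ blocks have sum zero. Hence $U^s(v \otimes \Cc^r) \perp v \otimes \Cc^r$
for every real vector $v$. It follows that the subspaces
$V_{x,a} = U^a(v_x \otimes \Cc^r)$, $1 \le a \le N$, form a quantum $N$-colouring.
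\qed

\begin{Corollary}\label{upper}
If $\Gamma$ has an orthogonal representation in $\Rr^N$, then
$\chi_Q(\Gamma) \le (1+o(1))N$.
\end{Corollary}
\Proof
Paley's construction gives a Hadamard matrix of order $p+1$ for each prime
$p \equiv 3 \pmod 4$. By the prime number theorem for arithmetic progressions,
the least such $p \ge N$ is $(1+o(1))N$.
\qed

\section{The Hamming case}

\noindent{\bf Proof of Theorem \ref{hamming}.}\quad
Let $v_x$ consist of the $n$ vectors $e_{x_i}-\frac1q\one \in \Rr^q$, followed
by the number $\sqrt{j-(1-\frac1q)n}$. These vectors lie in a real space of
dimension $(q-1)n+1$, and $\langle v_x,v_y \rangle = j-\partial(x,y)$. So
$\xi(\Gamma) \le (q-1)n+1$, and $\chi_Q(\Gamma) \le (1+o(1))(q-1)n$ by
Corollary \ref{upper}.

It remains to bound $\xi_f(\Gamma)$ from below. We may assume $\varepsilon<1$.
Take $g=q$, let $z$ contain each symbol once, and let $z'$ be a cyclic shift
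of $z$ by one place, so that $\partial(z,z') = g$. Fix $k \ge 6/\varepsilon$
and any admissible $\ell$, and put $m = \lfloor n/b \rfloor$. Appending a fixed
word of length $n-mb$ embeds the graph of Proposition \ref{main} in $\Gamma$.
Since $\frac12 \le j/(mb) \le 1-\varepsilon+o(1)$, that proposition applies for
large $n$. It gives $\xi_f(\Gamma) \ge (1-o(1))(1-\frac1\ell)(q-1)n$, and $\ell$
can be taken arbitrarily large.
\qed

\medskip
\noindent{\bf Proof of Corollary \ref{theta}.}\quad
Choose $\frac12<\delta<1$ with $2\delta/(2\delta-1) \le c$, and let
$\Gamma = H(n,2,j)$ with $j = 2\lceil \delta n/2 \rceil$. By \cite{KMS},
$\vartheta(\overline\Gamma)$ is the least $c'$ for which the vertices can be
given unit vectors with inner product $-1/(c'-1)$ on every edge. The vectors
with entries $(-1)^{x_i}/\sqrt n$ show that
$\vartheta(\overline\Gamma) \le 2j/(2j-n) \le c$. Now apply Theorem \ref{hamming}.
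\qed

\medskip
\Remark
The entangled chromatic number $\chi^*$ of Bri\"et et al.~\cite{BBLPS} is the
least $c$ for which there are positive semidefinite matrices $\rho_{x,a}$,
$1 \le a \le c$, such that $\rho = \sum_a \rho_{x,a}$ is nonzero and independent
of $x$, and $\rho_{x,a}\rho_{y,a} = 0$ for $x \sim y$. Clearly
$\chi^* \le \chi_Q$. For each $x$ the ranges of the $\rho_{x,a}$ span the range
$V$ of $\rho$, so that their product is a subspace of $V^c$ of dimension at
least $\dim V$. Hence $\xi_f \le \chi^*$, and Theorems \ref{hamming} and
\ref{johnson} also hold for $\chi^*$.

\medskip
Our argument is asymptotic and does not give exact values. We expect that the
representation $v_x$ above is optimal.

\begin{Conjecture}
Fix $q \ge 2$ and $\varepsilon>0$, and let $n$ be sufficiently large. If
$(1-\frac1q)n < j \le (1-\varepsilon)n$, and $j$ is even if $q=2$, then
$\xi_f(H(n,q,j)) = (q-1)n+1$.
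\end{Conjecture}

\section{The Johnson case}

\noindent{\bf Proof of Theorem \ref{johnson}.}\quad
Let $v_x$ consist of $x-\frac dn\one \in \Rr^n$, followed by the number
$\sqrt{j-d(n-d)/n}$. These vectors lie in a real space of dimension $n$, and
$\langle v_x,v_y \rangle = j-\frac12\partial(x,y)$. So $\xi(\Gamma) \le n$ and
$\chi_Q(\Gamma) \le (1+o(1))n$.

For the lower bound we may pass to a subsequence and assume that
$d/n \to \alpha$, where $\varepsilon \le \alpha \le \frac12$. Let $q=2$. Fix
$\beta$ with $0<\beta \le \varepsilon$, an integer $k > 5/(\beta\varepsilon)$,
and any admissible $\ell$. Take $g=k$, let $z,z'$ be words of weight
$\lfloor \alpha k \rfloor$ with disjoint supports, and put
$m = \lfloor (1-\beta)n/b \rfloor$.

The proportion of ones in a word of $\Omega$ is
$\frac1{2k}+(1-\frac1k)\lfloor \alpha k \rfloor/k$. This differs from $\alpha$ by
at most $2/k$, and $2/k < \beta\alpha \le \beta(1-\alpha)$. So for large $n$ the
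words of $\Omega^m$ have at most $d$ ones and at most $n-d$ zeros. Appending a
suitable fixed word therefore embeds the graph on $\Omega^m$ with Hamming
distance $2j$ in $\Gamma$.

We check the hypothesis of Proposition \ref{main}, with $2j$ in place of $j$.
Since $2j \ge d$, we have $2j/(mb) \ge \varepsilon > 3/k$. Also, for large $n$,
$$
\frac{2j}{mb} \le \frac{2\alpha-2\varepsilon}{1-\beta} + o(1)
\le 2\alpha-\varepsilon+o(1) \le 2\alpha-\frac5k
\le \frac{\partial(z,z')}{g}-\frac3k .
$$
Thus $\xi_f(\Gamma) \ge (1-o(1))(1-\frac1\ell)(1-\beta)n$. Since $\ell$ can be
taken arbitrarily large and $\beta$ arbitrarily small, the theorem follows.
\qed

\end{document}
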